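\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CK}{\mathcal K}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The $(r,D,R)$-diagram for arbitrary gauges]
{A short derivation of the $(r,D,R)$-Blaschke-Santal\'o diagram for arbitrary gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenberg and Gonz\'alez Merino determined the values that the inradius,
diameter, and circumradius of a planar convex body can take with respect to
an arbitrary gauge, and showed that a triangular gauge realizes all of them.
We give a short, self-contained proof. In barycentric coordinates, the one
non-linear inequality follows from three explicit convex combinations of
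touching points. As a complement, we use the same coordinates to determine
the diagram in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We write $\CK^n$ for the family of non-empty compact convex subsets of
$\R^n$. Given $K\in\CK^n$ and a \emph{gauge} $C\in\CK^n$, the
\emph{circumradius} $R(K,C)$ is the least $\rho\ge0$ for which some translate
of $\rho C$ covers $K$. The \emph{inradius} $r(K,C)$ is the greatest
$\rho\ge 0$ for which some translate of $\rho C$ fits into $K$, and the
\emph{diameter} is $D(K,C)=2\max_{x,y\in K}R(\{x,y\},C)$. Throughout, $C$ has
interior points and $K$ is not a singleton.\footnote{In the plane, the only
other pairs with $0<R(K,C)<\infty$ consist of two parallel segments. They
satisfy $r=R=D/2$ and add nothing to the diagram.} Up to scaling, the three
functionals are recorded by
\[
f(K,C)=\left(\frac{r(K,C)}{R(K,C)},\frac{D(K,C)}{2R(K,C)}\right)\in[0,1]^2,
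\]
and $f(\CK^n,C)$ is called the \emph{$(r,D,R)$-diagram} of $C$.

Diagrams of this kind go back to Blaschke \cite{Bl} and to Santal\'o
\cite{Sa}, who found the $(r,D,R)$-diagram of the euclidean disc. Brandenberg
and Gonz\'alez Merino \cite{BG} allowed the gauge to vary. Their main result,
which we reprove here, consists of Theorems \ref{thm:main} and
\ref{thm:triangle} below.

\begin{thm}[\cite{BG}]\label{thm:main}
All $K,C\in\CK^2$ satisfy
\[
\begin{split}
D(K,C)&\le 2R(K,C),\\
4r(K,C)+2R(K,C)&\le 3D(K,C),\\
D(K,C)\bigl(2R(K,C)-D(K,C)\bigr)&\le 4r(K,C)R(K,C).
\end{split}
\]
This system is complete, that is, $f(\CK^2,\CK^2)$ equals
\[
\Omega:=\left\{(x,y)\in[0,1]^2:\ y(1-y)\le x\le \tfrac12(3y-1)\right\}.
\]
\end{thm}

In \cite[Theorem 1.1]{BG} the last right-hand side is misprinted as
$4r(K,C)D(K,C)$. The form above is the one proved in Section 4 of that paper.
It implies the printed one, since we shall see that $R(K,C)\le D(K,C)$. The
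second inequality is the planar case of the following.

\begin{thm}[\cite{BG}]\label{thm:linear}
All $K,C\in\CK^n$ satisfy $nr(K,C)+R(K,C)\le\frac{n+1}{2}D(K,C)$.
\end{thm}

One gauge is enough to produce the whole of $\Omega$.

\begin{thm}[\cite{BG}]\label{thm:triangle}
If $S$ is any triangle, then $f(\CK^2,S)=f(\CK^2,\CK^2)$.
\end{thm}

In \cite{BG}, Theorem \ref{thm:linear} is deduced from the generalized
concentricity inequality of \cite{BG17} and the upper bound on the Minkowski
asymmetry. The third inequality is first reduced to a triangle inscribed in a
triangular gauge. Two vertices are then moved in turn, with control of the
diameter and the inradius, until the triangle is isosceles, and the radii of
that triangle are computed in euclidean coordinates. Completeness comes from
a star-shapedness lemma. Later work treats other notions of diameter
\cite{BR}, euclidean $3$-space \cite{BGR25}, and symmetric gauges in any
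dimension \cite{BGR26}. We know of no other proof of Theorem \ref{thm:main}.

We keep the initial reduction of \cite{BG}, which we prove again, and work in
barycentric coordinates from there on. An inscribed copy of the gauge can
then be written down for \emph{every} inscribed triangle, and its size
factors in a way that displays the third inequality (Lemma \ref{lem:key}).
No deformation is needed. Theorem \ref{thm:linear} is obtained by adding up
the coordinates, and the diagram is filled by the bodies lying between a
triangle and a hexagon. Apart from separation and Carath\'eodory's theorem,
the proof quotes nothing from convexity.

These coordinates also settle the question in higher dimensions. Let
\[
g_n(y):=\left(\frac{n-1}{y}+\frac{1}{1-(n-1)y}\right)^{-1}
\quad\text{for }0<y<\frac1{n-1},
\]
and $g_n(y):=0$ for $y\ge\frac1{n-1}$.

\begin{thm}\label{thm:higher}
Let $n\ge2$ and let $S$ be an $n$-simplex. Then
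\[
f(\CK^n,\CK^n)=f(\CK^n,S)=
\left\{(x,y):\ \tfrac1n\le y\le1,\ \ g_n(y)\le x\le\tfrac{(n+1)y-1}{n}\right\}.
\]
\end{thm}

A description for $n=3$ has been announced by Runge \cite{Ru}. We have not
found the general case in the literature.

Section \ref{sec:prelim} sets up the coordinates, and Section
\ref{sec:planar} proves Theorems \ref{thm:main}, \ref{thm:linear}, and
\ref{thm:triangle}. Section \ref{sec:higher}, on which those proofs do not
depend, is devoted to Theorem \ref{thm:higher}.

\section{Notation and preliminaries}\label{sec:prelim}

We abbreviate $[k]:=\{1,\dots,k\}$ and $t':=1-t$ for $t\in\R$, and we write
$h(K,u):=\max_{x\in K}u^Tx$ for the support function.

The functionals $r,D,R$ are increasing and homogeneous of degree $1$ in $K$,
and decreasing in $C$. They do not change if either set is translated, or if
one affine bijection is applied to both. Thus we may always normalize so that
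$K\subset C$ and $R(K,C)=1$, which is denoted by $K\subset^{opt}C$. If
$c+\rho C\subset L+\varepsilon C$ with $L\in\CK^n$ and $\rho>\varepsilon>0$,
then comparing support functions gives $c+(\rho-\varepsilon)C\subset L$. Hence
$r(\cdot,C)$ is continuous in the Hausdorff metric.

From now on $S:=\conv\{e^1,\dots,e^{n+1}\}$ is the standard simplex in the
$n$-dimensional affine space $E:=\{x\in\R^{n+1}:\sum_ix_i=1\}$. Its homothets
of ratio $\rho\ge0$ in $E$ are the sets
\[
v+\rho S=\{x\in E: x_i\ge v_i\text{ for all }i\},
\qquad\text{where }\textstyle\sum_iv_i=1-\rho .
\]
For $K\subset E$ it follows that
\begin{equation}\label{eq:R}
R(K,S)=1-\sum_i\min_{x\in K}x_i .
\end{equation}
In particular $R(\{x,y\},S)=\frac12\sum_i|x_i-y_i|$. If three numbers add up
to zero, the largest of their absolute values is the sum of the other two.
Therefore
\begin{equation}\label{eq:D}
D(K,S)=2\max\{|x_i-y_i|:\ x,y\in K,\ i\in[3]\}\qquad\text{if }n=2.
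\end{equation}

The next lemma is the standard touching condition for optimal containment
\cite[Theorem 2.3]{BK}, used as in \cite[Lemma 2.2]{BG} but phrased with
affine functions.

\begin{lem}\label{lem:coord}
Let $K,C\in\CK^n$ with $K\subset^{opt}C$, and let $d:=D(K,C)/2$. For some
$k\in\{2,\dots,n+1\}$ there are affine functions $\lambda_1,\dots,\lambda_k$
and points $q^1,\dots,q^k\in K$ such that
\[
\lambda_1+\dots+\lambda_k\equiv1,\qquad \lambda_i\ge0\text{ on }C,\qquad
\lambda_i(q^i)=0,
\]
and, with $w_i:=\max_C\lambda_i\le1$,
\begin{equation}\label{eq:width}
\lambda_i\le dw_i\le d\quad\text{on }K .
\end{equation}
If $k=n+1$, then $(\lambda_1,\dots,\lambda_k)$ is a bijection of $\R^n$ onto
$E$ which maps $C$ into $S$.
\end{lem}

\begin{proof}
Let $U$ be the compact set of unit vectors $u$ with $h(K,u)=h(C,u)$. Suppose
that $0\notin\conv U$. Then some $v$ satisfies $u^Tv<0$ for all $u$ in a
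neighbourhood of $U$, and on the rest of the sphere $h(C,\cdot)-h(K,\cdot)$
has a positive lower bound. So $\varepsilon v+K$ lies in the interior of $C$
for small $\varepsilon>0$, contradicting $R(K,C)=1$.

By Carath\'eodory's theorem, $0=\sum_{i=1}^k\alpha_iu^i$ with $\alpha_i>0$
and affinely independent $u^i\in U$. Each function
$\lambda_i(x):=\alpha_i\bigl(h(C,u^i)-(u^i)^Tx\bigr)$ is non-negative on $C$
and vanishes at some $q^i\in K$. Their sum is constant, and it is positive at
interior points of $C$, so we may scale it to $1$. If $k=n+1$, the $u^i$ span
$\R^n$, which gives the bijection. Finally, for $x\in K$ the points $x$ and
$q^i$ lie in a common translate of $dC$, on which $\lambda_i$ varies by
$dw_i$. This is \eqref{eq:width}.
\end{proof}

\section{The planar diagram -- proof of the main result}\label{sec:planar}

We begin with the linear inequality.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
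Assume $K\subset^{opt}C$ and use the notation of Lemma \ref{lem:coord}. Let
$r:=r(K,C)\le1$ and $c+rC\subset K$. We have
$\lambda_i(c+rx)=\mu_i+r\lambda_i(x)$ for constants $\mu_i$ with sum $1-r$.
Maximizing over $x\in C$ and using \eqref{eq:width} gives
$\mu_i+rw_i\le dw_i$. Hence
\[
0\le 1-r\le(d-r)\sum_iw_i .
\]
Since $0<\sum_iw_i\le n+1$, we get first $d\ge r$ and then
$1-r\le(n+1)(d-r)$, that is, $nr+1\le(n+1)d$.
\end{proof}

For the rest of this section $n=2$. Our first lemma provides the examples.
Its triangle is the extremal one of \cite{BG} with one vertex slid along an
edge of $S$. Filling a diagram horizontally by Minkowski interpolation also
occurs in \cite{BGR26}.

\begin{lem}\label{lem:fill}
Let $\frac12\le d\le1$ and $dd'\le\xi\le\frac12(3d-1)$. Then
$f(K,S)=(\xi,d)$ for some convex body $K\subset E$.
\end{lem}

\begin{proof}
Since $d'\le d$, we have
\[
T:=\conv\{(0,d,d'),(d,0,d'),(d,d',0)\}\ \subset\
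H:=\{x\in S:x_1,x_2,x_3\le d\}.
\]
On any convex body $K$ with $T\subset K\subset H$, each coordinate has
minimum $0$ and is at most $d$, and $x_1$ attains $d$. So $R(K,S)=1$ and
$D(K,S)=2d$ by \eqref{eq:R} and \eqref{eq:D}.

The set $H$ contains $\frac{d'}2(1,1,1)+\frac{3d-1}{2}S$, so
$r(H,S)\ge\xi$. On $T$ we have $x_1\le d$, $x_3\le d'$, and
$d'x_1+dx_3\ge dd'$. If $v+\rho S\subset T$, we apply these inequalities to
$v+\rho e^1$, $v+\rho e^3$, and $v+\rho e^2$, respectively, and obtain
\[
dd'\le d'v_1+dv_3\le d'(d-\rho)+d(d'-\rho)=2dd'-\rho .
\]
Thus $r(T,S)\le dd'\le\xi$. By continuity, one of the bodies $(1-t)T+tH$,
$t\in[0,1]$, has inradius $\xi$.
\end{proof}

The second lemma replaces the deformation argument of \cite{BG}.

\begin{lem}\label{lem:key}
Let $q^1,q^2,q^3\in S$ with $q^i_i=0$ for $i\in[3]$, and let $a$ be the
largest of their nine coordinates. Then
$r(\conv\{q^1,q^2,q^3\},S)\ge aa'$.
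\end{lem}

\begin{proof}
After permuting the coordinates, and the points along with them, we may write
\[
q^1=(0,a,a'),\qquad q^2=(b',0,b),\qquad q^3=(c,c',0).
\]
Their convex hull contains the three points
\[
\begin{array}{rcccl}
a'q^2+aq^3=( & a'b'+ac, & ac', & a'b & ),\\[2pt]
b'q^3+bq^1=( & b'c, & b'c'+ab, & a'b & ),\\[2pt]
c'q^1+cq^2=( & b'c, & ac', & c'a'+bc & ).
\end{array}
\]
The $i$-th of them agrees with $v:=(b'c,ac',a'b)$ outside the $i$-th
coordinate, and each has coordinate sum $1$. So they are the vertices
$v+\rho e^i$ of $v+\rho S$, where
\[
\rho=1-b'c-ac'-a'b=aa'+(a-b')(a-c').
\]
As $a\ge b'$ and $a\ge c'$, we have $\rho\ge aa'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:triangle}]
Assume $K\subset^{opt}C$ and apply Lemma \ref{lem:coord}. The first
inequality, $d\le1$, follows from the monotonicity of the circumradius, and
the second is Theorem \ref{thm:linear}. The third reads $r(K,C)\ge dd'$.

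If $k=2$, then $d\ge\lambda_2(q^1)=1$ by \eqref{eq:width}, so $dd'=0$ and
there is nothing to prove. If $k=3$, we identify the plane with $E$ by means
of $(\lambda_1,\lambda_2,\lambda_3)$. Then
$T:=\conv\{q^1,q^2,q^3\}\subset K\subset C\subset S$. The largest coordinate
$a$ of the $q^i$ is at least $\frac12$, and it is at most $d$ by
\eqref{eq:width}. Since $t\mapsto tt'$ decreases on $[\frac12,1]$,
Lemma \ref{lem:key} yields
\[
r(K,C)\ge r(T,S)\ge aa'\ge dd'.
\]
Thus $f(\CK^2,\CK^2)\subset\Omega$.

Conversely, let $(\xi,d)\in\Omega$. Then $dd'\le\frac12(3d-1)$, that is,
$(2d-1)(d+1)\ge0$, so $d\ge\frac12$. Lemma \ref{lem:fill} now shows that
$\Omega\subset f(\CK^2,S)$. Every triangle is an affine image of $S$, and both
theorems follow.
\end{proof}

\begin{rem}
The number $\rho$ in Lemma \ref{lem:key} equals $abc+a'b'c'$, the well-known
ratio of the areas of $\conv\{q^1,q^2,q^3\}$ and $S$. The three displayed
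points thus make explicit a classical fact of triangle geometry: if a
triangle is inscribed in one of two homothetic triangles and circumscribed
about the other, its area is the geometric mean of theirs. This fact
motivated the lemma, but the proof does not use it.
\end{rem}

\section{The diagram in higher dimensions}\label{sec:higher}

Let $n\ge2$. Note that $D(K,S)\le2d$ is equivalent to $K-K\subset d(S-S)$.
We now regard the touching points as the columns of a stochastic matrix. The
bound $|\nu_j|\le d$ below is the familiar estimate of its eigenvalues by
Dobrushin's ergodicity coefficient \cite{Do}.

\begin{lem}\label{lem:spec}
Let $0<d<\frac1{n-1}$, and let $Q$ be a matrix with zero diagonal and columns
$q^1,\dots,q^{n+1}\in S$. If $T:=QS$ satisfies $D(T,S)\le2d$, then
$r(T,S)\ge g_n(d)$. Equality holds if $-d$ is an eigenvalue of $Q$ of
multiplicity at least $n-1$.
\end{lem}

\begin{proof}
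Put $\beta:=1-(n-1)d>0$. The eigenvalues of $Q$ are $1$ and those of its
restriction to $L:=\{x:\sum_ix_i=0\}$, which we call $-\nu_1,\dots,-\nu_n$.
From $\tr Q=0$ we get $\sum_j\nu_j=1$. The set $S-S$ is the unit ball of a
norm on $L$, and $Q(S-S)\subset d(S-S)$, so $|\nu_j|\le d$. The real parts
$t_j$ of the $\nu_j$ therefore lie in $[\beta,d]$. In particular $Q$ is
invertible, and $(t_j-\beta)(d-t_j)\ge0$ gives
\begin{equation}\label{eq:spec}
1-\tr Q^{-1}=\sum_j\operatorname{Re}\frac1{\nu_j}\le\sum_j\frac1{t_j}
\le\sum_j\frac{\beta+d-t_j}{\beta d}
=\frac{n-1}{d}+\frac1\beta=\frac1{g_n(d)}.
\end{equation}
Equality holds if $n-1$ of the $\nu_j$ equal $d$, as the last one is then
$\beta$. By \eqref{eq:R},
\[
\frac1{r(T,S)}=R(S,T)=R(Q^{-1}S,S)=1-\sum_i\min_j\,(Q^{-1})_{ij}.
\]
So it remains to show that each row of $Q^{-1}$ attains its minimum on the
diagonal.

Let $z$ be the $i$-th row. It is not constant, because $z^Tq^l=\delta_{il}$
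for all $l$. Suppose that $z_j$ is its minimum for some $j\ne i$, and let
$z_l$ be its maximum. All entries of $Q$ are at most $d$, since
$q^m_s=q^m_s-q^s_s$. Hence
\[
\begin{split}
z^T(q^j-q^l)&=\sum_s(z_s-z_j)(q^j_s-q^l_s)\\
&\ge(z_l-z_j)\Bigl(q^j_l-\sum_{s\ne j,l}(d-q^j_s)\Bigr)
=(z_l-z_j)\beta>0 .
\end{split}
\]
This contradicts $z^Tq^j=0\le z^Tq^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Assume $K\subset^{opt}C$ and apply Lemma \ref{lem:coord}. We know that
$d\le1$, and Theorem \ref{thm:linear} is the upper bound on $r(K,C)$.
Moreover, $1=\sum_{i>1}\lambda_i(q^1)\le(k-1)d$. Thus $d\ge\frac1n$, and if
$d<\frac1{n-1}$, then $k=n+1$. In that case we identify $\R^n$ with $E$, so
that $T:=\conv\{q^1,\dots,q^{n+1}\}\subset K\subset C\subset S$. Then
$D(T,S)\le 2d$, and Lemma \ref{lem:spec} gives
$r(K,C)\ge r(T,S)\ge g_n(d)$.

For the converse, fix $d\in[\frac1n,1]$. Let $\mathcal F$ be the family of
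convex bodies $K\subset S$ such that $K-K\subset d(S-S)$, every coordinate has
minimum $0$ on $K$, and $x_1$ has maximum $d$. Its members satisfy $R(K,S)=1$
and $D(K,S)=2d$, and it is closed under convex Minkowski combinations. By
continuity, it suffices to find one member with inradius at least
$\frac{(n+1)d-1}{n}$ and one with inradius $g_n(d)$.

For $m\in\{n-1,n\}$ with $d\ge\frac1m$, let $S_m:=\conv\{e^1,\dots,e^{m+1}\}$.
The centroids of its facets span a translate $M_m$ of $-\frac1mS_m$. Choose
$t\in[0,1]$ with $d=\frac{1-t}m+t$. Then $K_m:=(1-t)M_m+tS_m$ belongs to
$\mathcal F$. The centroids of the facets of $M_n$ span a translate of
$\frac1{n^2}S$, so
\[
r(K_n,S)\ge\frac{1-t}{n^2}+t=\frac{(n+1)d-1}{n}.
\]
If $d\ge\frac1{n-1}$, then $K_{n-1}$ has no interior points and thus has
inradius $0=g_n(d)$. If $d<\frac1{n-1}$, let $p:=e^1+\dots+e^n$ and
\[
q^j:=d(p-e^j)+\bigl(1-(n-1)d\bigr)e^{n+1}\quad(j\in[n]),
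\qquad q^{n+1}:=\tfrac1np .
\]
For $j,l\in[n]$ we have $q^j-q^l=-d(e^j-e^l)$, and the only positive
coordinate of $q^{n+1}-q^j$ equals $\frac1n\le d$. Hence the convex hull of
these points belongs to $\mathcal F$, and $-d$ is an eigenvalue of their
matrix of multiplicity at least $n-1$. By Lemma \ref{lem:spec}, this simplex
has inradius $g_n(d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} W.~Blaschke, Eine Frage \"uber konvexe K\"orper,
\emph{Jahresber. Deutsch. Math.-Verein.} 25 (1916), 121--125.

\bibitem{BG17} R.~Brandenberg, B.~Gonz\'alez Merino, Minkowski concentricity
and complete simplices, \emph{J. Math. Anal. Appl.} 454 (2017), 981--994.

\bibitem{BG} R.~Brandenberg, B.~Gonz\'alez Merino, On
$(r,D,R)$-Blaschke-Santal\'o diagrams with regular $k$-gon gauges,
arXiv:2108.07203 (2021).

\bibitem{BGR25} R.~Brandenberg, B.~Gonz\'alez Merino, M.~Runge, A complete
system of inequalities for the diameter, in-, and circumradius in the
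3-dimensional Euclidean space, arXiv:2509.05028 (2025).

\bibitem{BGR26} R.~Brandenberg, B.~Gonz\'alez Merino, M.~Runge, Minimization
of the inradius of convex bodies for prescribed diameter and circumradius in
Minkowski spaces, arXiv:2606.15823 (2026).

\bibitem{BK} R.~Brandenberg, S.~K\"onig, No dimension-independent core-sets
for containment under homothetics, \emph{Discrete Comput. Geom.} 49 (2013),
3--21.

\bibitem{BR} R.~Brandenberg, M.~Runge, Jung-type inequalities and
Blaschke-Santal\'o diagrams for different diameter variants,
arXiv:2309.12092 (2023).

\bibitem{Do} R.~L.~Dobrushin, Central limit theorem for nonstationary Markov
chains~I, \emph{Theory Probab. Appl.} 1 (1956), 65--80.

\bibitem{Ru} M.~Runge, $(r,D,R)$-Blaschke-Santal\'o diagrams for
three-dimensional convex bodies, conference abstract, Szeged, 2025,
\url{https://www.math.u-szeged.hu/convexity2025/abstracts/Runge_convexity25.pdf}.

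\bibitem{Sa} L.~A.~Santal\'o, Sobre los sistemas completos de desigualdades
entre tres elementos de una figura convexa plana, \emph{Math. Notae} 17
(1961), 82--104.

\end{thebibliography}

\end{document}
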